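\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem*{ALthm}{Amitsur--Levitzki Theorem}

\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathcal B}
\newcommand{\matd}{\mathrm{Mat}_d(\F)}
\newcommand{\freea}{\F\langle X\rangle}
\newcommand{\PMd}{\mathbb P_{\mathrm{Mat}_d}(\F)}
\newcommand{\ideal}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}

\title{Generating Matrix Identities and the Exterior Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many substitution instances of the axioms are needed to derive a polynomial identity of $d\times d$ matrices? Li and Tzameret showed that in characteristic $0$, for every $d>2$ and every finite basis of these identities, some identity of degree $2d+1$ in $n$ variables needs $\Omega(n^{2d})$ instances. Its proofs in the corresponding proof system therefore have $\Omega(n^{2d})$ lines.

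We give a short proof of this theorem. We map the free algebra onto the exterior algebra, where each substitution instance contributes only a bounded number of decomposable tensors to degree $2d+1$, and we compare dimensions. The only result about matrix identities that we quote is the Amitsur--Levitzki Theorem. The argument works for every $d\ge1$, including the case $d=2$ that the original proof excludes.
\end{abstract}

\section{Background}

Lower bounds are notoriously hard to obtain for proof systems whose lines are circuits. An algebraic example is the system of \emph{arithmetic proofs} of Hrube\v s and Tzameret \cite{HT15}, which derives equations between arithmetic circuits from the axioms of commutative rings.

Hrube\v s \cite{Hru11} suggested counting only the uses of the commutativity axiom. This leads to a purely algebraic question: how many commutators $gh-hg$ are needed to generate an ideal containing a given non-commutative polynomial? He proved that some polynomials in $n$ variables need $\Omega(n^2)$ of them.

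The commutator is a basis for the identities of $1\times1$ matrices. Li and Tzameret \cite{LT13,LT18} asked the same question for $d\times d$ matrices and obtained the bound $\Omega(n^{2d})$ for $d>2$. Their proof first treats a single identity, the standard identity of degree $2d$, by a counting argument and a calculation with permutations. It then passes to an arbitrary basis through structural results on polynomial identities. We show that one homomorphism can replace both the calculation and the structure theory.

\section{Overview of our results}

\subsection{Matrix identities}

Throughout, $\F$ is a field of characteristic $0$, and $\freea$ is the algebra of non-commutative polynomials in $X=\{x_1,x_2,\ldots\}$. A polynomial is an \textbf{\emph{identity}} of $\matd$ if it vanishes whenever its variables are replaced by $d\times d$ matrices over $\F$. The basic example comes from the \emph{standard polynomial}
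\[
S_r(x_1,\ldots,x_r):=\sum_{\sigma\in\mathcal S_r}\sgn(\sigma)\,x_{\sigma(1)}\cdots x_{\sigma(r)}.
\]

\begin{ALthm}[\cite{AL50}]
For every $d\ge1$, the polynomial $S_{2d}$ is an identity of $\matd$.
\end{ALthm}

\paragraph{The complexity measure.}
A \textbf{\emph{substitution instance}} of $b(y_1,\ldots,y_m)$ is a polynomial $b(h_1,\ldots,h_m)$ with $h_1,\ldots,h_m\in\freea$. For a set $\B$ of identities of $\matd$, let $Q_\B(f)$ be the least $k$ such that $f$ lies in a two-sided ideal $\ideal{g_1,\ldots,g_k}$ generated by substitution instances $g_i$ of members of $\B$. This is the \textbf{\emph{generative complexity}} of $f$. The set $\B$ is a \textbf{\emph{basis}} if $Q_\B(f)$ is finite for every identity $f$ of $\matd$.

\subsection{Proof systems and the main lower bound}

A finite basis $\B$ determines a proof system $\PMd$ for the identities of $\matd$. It is the system of arithmetic proofs with the members of $\B$ as axiom schemes in place of commutativity of multiplication (see Definition~\ref{def:proofs}). The two theorems below were proved for $d>2$ in \cite{LT13}.

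\begin{theorem}[Main lower bound]\label{thm:proofs}
Let $\F$ have characteristic $0$, let $d\ge1$, and let $\B$ be any finite basis of the identities of $\matd$. There are identities $f_n$ of $\matd$, of degree $2d+1$ in $n$ variables, such that every $\PMd$-proof of $f_n=0$ has $\Omega(n^{2d})$ lines, whichever circuit represents $f_n$.
\end{theorem}

A proof has at least $Q_\B(f)$ lines (Proposition~\ref{prop:lines}), so the substance lies in the next statement.

\begin{theorem}[Lower bound on generative complexity]\label{thm:main}
Let $\F$ have characteristic $0$, let $d\ge1$ and let $n\ge2d+1$. There is an identity $f_n$ of $\matd$, of degree $2d+1$ in $n$ variables, with the following property. If $\B$ is a basis of the identities of $\matd$ whose members have at most $m$ variables each, where $m\ge 2d$, then
\[
Q_\B(f_n)\ \ge\ \frac{\binom{n}{2d+1}}{(2d+1)\,n\,\binom{m}{2d}}.
\]
In particular, $Q_\B(f_n)=\Omega(n^{2d})$ for every finite basis $\B$.
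\end{theorem}

\paragraph{Comments.}
(i) The case $d=2$ is included. For Drensky's basis $\{S_4,\,[[x,y]^2,z]\}$ \cite{Dre81}, we get $Q_\B(f_n)\ge\binom n5/(5n)$.

(ii) The identity $f_n$ does not depend on $\B$. As in \cite{Hru11,LT13}, it is not explicit.

\paragraph{Overview of the proof of Theorem~\ref{thm:main}.}
Our hard identities have $\Theta(n^{2d+1})$ free coefficients. It is therefore enough to show that each generator $b(h_1,\ldots,h_m)$ accounts for only $O(n)$ parameters. The obstacle is that the quadratic parts of the $h_j$ also affect degree $2d+1$, and they carry about $n^2$ parameters.

\paragraph{Part 1:}
We remove this obstacle by letting the variables anticommute. The quadratic parts then become central and behave like scalars. After a scalar shift of its variables, an identity of $\matd$ still has no word of length less than $2d$. So a quadratic part is always accompanied by $2d$ further factors of positive degree, and has no effect below degree $2d+2$. What remains is generated by products of $2d$ of the linear parts of the $h_j$. For instance, when $d=1$ and $h_j$ has linear part $v_j$, the commutator $[h_1,h_2]$ becomes $2v_1v_2$ plus terms of degree at least $4$.

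\paragraph{Part 2:}
The hard identity itself survives the passage to anticommuting variables, because $S_{2d+1}$ is alternating. Its image is a general alternating tensor of order $2d+1$, and such a tensor is not a sum of few products of vectors.

\section{Concluding remarks}

The basis enters the proof only through the number of variables of its members and the absence of short words. In particular, we never determine which identities of degree $2d+1$ follow from $S_{2d}$. That is the step at which $d=2$ is exceptional in \cite{LT13}.

Our bounds, like the original ones, are in terms of the number of variables. We do not address the conjectures of \cite{LT13} concerning small circuits and full arithmetic proofs.

\section{Relation to previous work}

\paragraph{Relation to the work of Hrube\v s and of Li and Tzameret.}
The measure $Q$, its use in bounding the number of proof lines, and the plan of counting parameters are due to Hrube\v s \cite{Hru11} for $d=1$ and to Li and Tzameret \cite{LT13} in general. So is the use of linear combinations of commutators or standard polynomials as hard instances. The journal version \cite{LT18} states the bound with the same restriction $d>2$, and we know of no proof by a different method. The proof in \cite{LT13} has three stages.
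\begin{enumerate}
\item A bound on the number of $0$-$1$ points in the image of a polynomial map \cite{HY11} gives $n$ polynomials of degree $2d$ that are jointly hard to generate from $S_{2d}$.
\item These are merged into one polynomial by means of $n$ new variables. To show that hardness is preserved, monomials are rotated cyclically and the effect on $S_{2d}$ is computed.
\item The bound is transferred to an arbitrary basis. This uses Kemer's finite basis theorem \cite{Kem87}, the reduction to multilinear proper polynomials \cite{Dre99}, and Leron's theorem \cite{Ler73} that for $d>2$ the multilinear identities of degree $2d+1$ follow from $S_{2d}$.
\end{enumerate}
Here the first stage becomes a comparison of dimensions, and Lemmas~\ref{lem:short} and~\ref{lem:instance} replace the other two. Kemer's theorem guarantees that finite bases exist, but our proof does not use it.

Two further points of contact deserve mention. Li and Tzameret use the fact that their generators vanish when an argument is constant, and our treatment of central elements extends that idea. They also bound generative complexity from \emph{above} by tensor rank, following Hrube\v s. Lemma~\ref{lem:rank} is an inequality in the opposite direction, for alternating tensors.

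\paragraph{Relation to other previous works.}
Lemma~\ref{lem:short} is the classical staircase argument with matrix units (see \cite{AL50,Dre99}). Anticommuting variables are a familiar tool for matrix identities, notably in the proofs of the Amitsur--Levitzki Theorem by Rosset \cite{Ros76} and Procesi \cite{Pro13}. Lemma~\ref{lem:count} is the usual dimension count for secant varieties of Grassmannians (see \cite{CGG02}). Our contribution is to use the exterior algebra to bound $Q_\B$, in Lemmas~\ref{lem:instance} and~\ref{lem:rank}.

\appendix
\section*{\LARGE Technical appendix}

\section{Formal preliminaries}

All algebras are associative and have a unit. We write $[n]=\{1,\ldots,n\}$. A \emph{word} $w$ is a possibly empty product of non-commuting variables, and $|w|$ is its length.

Let $E$ be the \textbf{\emph{exterior algebra}} over $\F$, with generators $e_1,\ldots,e_n$ and relations $e_ie_j=-e_je_i$ for all $i,j$. For $I=\{i_1<\cdots<i_r\}$ put $e_I=e_{i_1}\cdots e_{i_r}$, and use the same notation for other indexed families in $E$. The $e_I$ with $|I|=r$ form a linear basis of the degree-$r$ component $E_r$. We write $\alpha^{(r)}$ for the degree-$r$ part of $\alpha\in E$, and $E_{\ge r}$ for the ideal $\bigoplus_{s\ge r}E_s$. Elements of $E_1$ are called \emph{vectors}. Recall that vectors anticommute and that elements of even degree are central.

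\begin{definition}
The \textbf{rank} of $\omega\in E_r$ is the least $K$ such that $\omega$ is a sum of $K$ products of $r$ vectors each.
\end{definition}

Let $\pi:\freea\to E$ be the algebra homomorphism with $\pi(x_i)=e_i$ for $i\le n$ and $\pi(x_i)=0$ for $i>n$. For $I=\{i_1<\cdots<i_r\}\subseteq[n]$, abbreviate $S_r(x_{i_1},\ldots,x_{i_r})$ to $S_r(x_I)$. Reordering anticommuting factors cancels the sign of the permutation, so
\begin{equation}\label{eq:standard}
\pi\bigl(S_r(x_I)\bigr)=r!\,e_I .
\end{equation}

\section{The lower bound}

\subsection{Substitution instances in the exterior algebra}

\begin{lemma}\label{lem:short}
Let $b(y_1,\ldots,y_m)$ be an identity of $\matd$, and let $t_1,\ldots,t_m$ be central indeterminates. Expand
\begin{equation}\label{eq:shift}
b(t_1+y_1,\ldots,t_m+y_m)=\sum_w p_w(t_1,\ldots,t_m)\,w(y_1,\ldots,y_m),
\end{equation}
where $w$ ranges over words and $p_w\in\F[t_1,\ldots,t_m]$. Then $p_w=0$ whenever $|w|<2d$.
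\end{lemma}

\begin{proof}
Let $A_1,\ldots,A_{2d-1}$ be the matrix units in positions $(1,1),(1,2),(2,2),(2,3),\ldots,(d,d)$. Then $A_1\cdots A_r\ne0$ for every $r<2d$, while $A_sA_{s'}=0$ whenever $s'<s$.

Fix $w=y_{j_1}\cdots y_{j_r}$ with $r<2d$. In \eqref{eq:shift}, substitute scalars for the $t_j$ and put
\[
y_j=\sum_{s\,:\,j_s=j}\lambda_sA_s\qquad(\lambda_1,\ldots,\lambda_r\in\F).
\]
The result is always $0$, as $b$ is an identity. Since $\F$ is infinite, it is zero as a polynomial in the $t_j$ and the $\lambda_s$. The coefficient of $\lambda_1\cdots\lambda_r$ collects the products in which each of $A_1,\ldots,A_r$ occurs exactly once. Only the increasing order gives a nonzero product, and it arises only from the word $w$. Hence $p_wA_1\cdots A_r=0$, and so $p_w=0$.
\end{proof}

\begin{lemma}\label{lem:instance}
Let $b(y_1,\ldots,y_m)$ be an identity of $\matd$, let $h_1,\ldots,h_m\in\freea$, and put $v_j=\pi(h_j)^{(1)}$. Then
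\[
\pi\bigl(b(h_1,\ldots,h_m)\bigr)\ \in\ \ideal{\,v_J\ :\ J\subseteq[m],\ |J|=2d\,}+E_{\ge2d+2}.
\]
\end{lemma}

\begin{proof}
Write $\pi(h_j)=a_j+u_j$, where $a_j$ is the sum of the components of even degree and $u_j$ is the sum of those of odd degree. The $a_j$ are central, so we may substitute $t_j=a_j$ and $y_j=u_j$ in \eqref{eq:shift}. By Lemma~\ref{lem:short},
\[
\pi\bigl(b(h_1,\ldots,h_m)\bigr)=\sum_{|w|\ge2d}p_w(a_1,\ldots,a_m)\,w(u_1,\ldots,u_m).
\]
We have $u_j,v_j\in E_{\ge1}$ and $u_j-v_j\in E_{\ge3}$. In a product of at least $2d$ such factors, replacing one $u_j$ by $v_j$ therefore changes the product only in degrees at least $3+(2d-1)$. Thus
\[
w(u_1,\ldots,u_m)\equiv w(v_1,\ldots,v_m)\pmod{E_{\ge2d+2}}.
\]
Since vectors anticommute, the product of the first $2d$ factors of $w(v_1,\ldots,v_m)$ is either $0$ or $\pm v_J$ for some $J$ of size $2d$.
\end{proof}

\begin{lemma}\label{lem:rank}
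Let $\B$ be a set of identities of $\matd$ with at most $m$ variables each. If $Q_\B(f)=k<\infty$, then
\[
\rank\bigl(\pi(f)^{(2d+1)}\bigr)\le k\binom m{2d}.
\]
\end{lemma}

\begin{proof}
Put $K=k\binom m{2d}$, and apply Lemma~\ref{lem:instance} to each of the $k$ generators. This gives elements $\omega_1,\ldots,\omega_K$, each a product of $2d$ vectors, such that $\pi(f)\in\ideal{\omega_1,\ldots,\omega_K}+E_{\ge2d+2}$. The $\omega_q$ are central, so $\pi(f)\equiv\sum_q\alpha_q\omega_q\pmod{E_{\ge2d+2}}$ for some $\alpha_q\in E$. Taking the parts of degree $2d+1$, we get
\[
\pi(f)^{(2d+1)}=\sum_{q=1}^K\alpha_q^{(1)}\omega_q ,
\]
which is a sum of $K$ products of $2d+1$ vectors.
\end{proof}

\subsection{The counting argument}

\begin{lemma}\label{lem:count}
For $1\le r\le n$, there are positive integers $c_I$ such that
\[
\rank\Bigl(\sum_{|I|=r}c_Ie_I\Bigr)\ge\frac1{rn}\binom nr .
\]
\end{lemma}

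\begin{proof}
Let $K$ be the largest integer with $Krn<\binom nr$. In a sum of $K$ products of $r$ vectors, the coefficient of $e_I$ is a polynomial $\varphi_I$ in the $Krn$ coordinates of the vectors. There are more polynomials $\varphi_I$ than variables, so they satisfy a nonzero polynomial relation $R$ over $\F$. Thus $R$ vanishes at the coefficients of every element of rank at most $K$. In characteristic $0$, a nonzero polynomial cannot vanish at all tuples of positive integers. Any such tuple $(c_I)$ at which $R$ is nonzero gives rank at least $K+1\ge\binom nr/(rn)$.
\end{proof}

\subsection{Concluding the lower bound for every basis}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the $c_I$ of Lemma~\ref{lem:count} with $r=2d+1$, and let
\[
f_n:=\sum_{I\subseteq[n],\ |I|=2d+1}c_I\,S_{2d+1}(x_I).
\]
This polynomial has degree $2d+1$ and involves all of $x_1,\ldots,x_n$. Grouping monomials by their first variable gives
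\begin{equation}\label{eq:expand}
S_{2d+1}(x_I)=\sum_{i\in I}\pm\, x_i\,S_{2d}(x_{I\setminus\{i\}}),
\end{equation}
so $f_n$ is an identity of $\matd$ by the Amitsur--Levitzki Theorem. By \eqref{eq:standard}, $\pi(f_n)=(2d+1)!\sum_Ic_Ie_I$. A nonzero scalar does not affect rank, so Lemmas~\ref{lem:rank} and~\ref{lem:count} give
\[
\binom m{2d}\,Q_\B(f_n)\ \ge\ \rank\bigl(\pi(f_n)\bigr)\ \ge\ \frac{1}{(2d+1)n}\binom n{2d+1}.\qedhere
\]
\end{proof}

The next two notes are not needed for either theorem.

\paragraph{Note on tightness.}
By \eqref{eq:expand}, $f_n$ lies in the ideal generated by the $\binom n{2d}$ polynomials $S_{2d}(x_J)$. Hence $Q_\B(f_n)\le Q_\B(S_{2d})\binom n{2d}$, and $Q_\B(f_n)=\Theta(n^{2d})$ for every finite basis.

\paragraph{Note on the coefficients.}
As in \cite{LT13}, one can take $c_I\in\{0,1\}$ at the cost of a constant factor. This is a standard variant of the count (compare \cite{HY11}). Put $M=\binom nr$, suppose that all $2^M$ choices have rank at most $K$, and put $N=Krn$. The image of the map $(\varphi_I)_I$ then contains $\{0,1\}^M$. So the $2^M$ products of distinct $\varphi_I$ are linearly independent polynomials of degree at most $rM$ in $N$ variables. For $0<\theta<1$, the number of monomials of degree at most $rM$ is at most
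\[
\theta^{-rM}\sum_{\mu\ \text{monomial}}\theta^{\deg\mu}=\theta^{-rM}(1-\theta)^{-N}.
\]
With $\theta=1-1/(4r)$ we have $\theta^r\ge3/4$, whence $2^M\le(4/3)^M(4r)^N$. For fixed $r$ this gives $K=\Omega(M/n)$.

\section{Proofs of matrix identities}

We write $\widehat F\in\freea$ for the polynomial computed by a non-commutative arithmetic circuit $F$.

\begin{definition}[The system $\PMd$ \cite{LT13}]\label{def:proofs}
Fix a finite basis $\B$ of the identities of $\matd$. A proof is a sequence of equations between non-commutative circuits, called lines. Each line is an axiom or follows from earlier lines by one of the rules
\[
\frac{F=G}{G=F}\qquad
\frac{F=G\quad G=H}{F=H}\qquad
\frac{F_1=G_1\quad F_2=G_2}{F_1+F_2=G_1+G_2}\qquad
\frac{F_1=G_1\quad F_2=G_2}{F_1\cdot F_2=G_1\cdot G_2}.
\]
There are two kinds of axioms. The \textbf{ring axioms} are reflexivity, the laws of associative $\F$-algebras, the true equations between field constants, and equations between circuits that unfold to the same formula. The \textbf{basis axioms} are the equations $H(G_1,\ldots,G_m)=0$, where $H$ is a fixed circuit for a member of $\B$ and $G_1,\ldots,G_m$ are arbitrary circuits.
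\end{definition}

All we use about a ring axiom $F=G$ is that $\widehat F=\widehat G$. The following observation is from \cite{Hru11,LT13}; we include its proof for completeness.

\begin{proposition}\label{prop:lines}
Every $\PMd$-proof of $F=0$ contains at least $Q_\B(\widehat F)$ basis axioms.
\end{proposition}

\begin{proof}
The left sides of the basis axioms in the proof compute substitution instances $g_1,\ldots,g_k$ of members of $\B$. The two sides of every axiom in the proof are equal in the quotient algebra $\freea/\ideal{g_1,\ldots,g_k}$, and the four rules preserve equality in any algebra. Hence $\widehat F\in\ideal{g_1,\ldots,g_k}$, and $k\ge Q_\B(\widehat F)$.
\end{proof}

Applying Proposition~\ref{prop:lines} to the identities $f_n$ of Theorem~\ref{thm:main} proves Theorem~\ref{thm:proofs}.

\begin{thebibliography}{99}

\bibitem{AL50}
S.~A. Amitsur and J.~Levitzki.
Minimal identities for algebras.
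\emph{Proc. Amer. Math. Soc.}, 1:449--463, 1950.

\bibitem{CGG02}
M.~V. Catalisano, A.~V. Geramita and A.~Gimigliano.
Secant varieties of Grassmann varieties.
arXiv:math/0208166, 2002.

\bibitem{Dre81}
V.~Drensky.
A minimal basis of identities for a second-order matrix algebra over a field of characteristic $0$.
\emph{Algebra and Logic}, 20:188--194, 1981.

\bibitem{Dre99}
V.~Drensky.
\emph{Free Algebras and PI-Algebras}.
Springer, Singapore, 2000.

\bibitem{Hru11}
P.~Hrube\v s.
How much commutativity is needed to prove polynomial identities?
ECCC Report TR11-088, 2011.

\bibitem{HT15}
P.~Hrube\v s and I.~Tzameret.
Short proofs for the determinant identities.
\emph{SIAM J. Comput.}, 44:340--383, 2015.

\bibitem{HY11}
P.~Hrube\v s and A.~Yehudayoff.
Arithmetic complexity in ring extensions.
\emph{Theory of Computing}, 7:119--129, 2011.

\bibitem{Kem87}
A.~R. Kemer.
Finite basis property of identities of associative algebras.
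\emph{Algebra and Logic}, 26:362--397, 1987.

\bibitem{Ler73}
U.~Leron.
Multilinear identities of the matrix ring.
\emph{Trans. Amer. Math. Soc.}, 183:175--202, 1973.

\bibitem{LT13}
F.~Li and I.~Tzameret.
Generating matrix identities and proof complexity.
arXiv:1312.6242, 2013.

\bibitem{LT18}
F.~Li and I.~Tzameret.
Witnessing matrix identities and proof complexity.
\emph{Internat. J. Algebra Comput.}, 28, 2018.

\bibitem{Pro13}
C.~Procesi.
On the theorem of Amitsur--Levitzki.
arXiv:1308.2421, 2013.

\bibitem{Ros76}
S.~Rosset.
A new proof of the Amitsur--Levitski identity.
\emph{Israel J. Math.}, 23:187--188, 1976.

\end{thebibliography}

\end{document}
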